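# Credibility and the Uniqueness of the English Auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller communicates privately with potential buyers. She alone knows her cost and which buyers have shown up. We prove that, under a fixed tie-breaking order, every credible optimal auction in which only the winner pays is an English auction: the winner pays the second price, and the seller finds that price one increment at a time. The extensive form is unrestricted, and strategy-proofness is a conclusion rather than a hypothesis. With a continuum of values, no ex post individually rational auction with a bounded number of rounds is credible and optimal. Other credible optimal auctions appear if the cost is public, if the set of bidders is public, or if the seller may subsidize bidders.

## 1 Introduction

This paper determines which optimal auctions a privately informed seller can be trusted to run. When only the seller knows her cost and the set of bidders, there is essentially one. Every credible, profit-maximizing auction in which losers pay nothing is an ascending (English) auction.

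The question arises in sales conducted by private communication, as when a broker telephones the buyers interested in a house. Akbarpour and Li (2020) call an auction *credible* if the seller cannot gain from any deviation that escapes each bidder's notice. Among optimal auctions in which only winners pay, they show that the first-price auction is the only credible static format and the ascending auction is the only credible strategy-proof format. Banchio, Skrzypacz, and Yang (2025), henceforth BSY, give the seller a private cost. They prove that no static mechanism is then credible and optimal, that the English auction still is, and that the Dutch auction can fail.

These results leave other dynamic formats undecided, including jump bids, indicative offers followed by final offers, and a clock followed by sealed bids. The existing characterizations do not reach them, because they assume that the auction is static or strategy-proof.

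We assume neither. Instead we add one feature of informal sales: the seller knows who has shown up, and the bidders do not. We need only that each bidder has some chance, however small, of being alone. An example shows why this matters.

**Example 1.** Two bidders have independent values uniform on $\{0,3,4,5\}$, and the seller's cost lies in $[0,6]$. The optimal reserve is $3$ for costs below $1$, and $4$ for costs between $1$ and $3$. Sellers with cost above $1$ run the English auction. A seller with cost below $1$ instead offers bidder 1 a menu:

- He may stay out. Bidder 2 is then offered the object at $3$.
- He may bid $3$. Bidder 2 is then offered the object at $4$, and bidder 1 wins if bidder 2 declines.
- He may jump to $10/3$. The clock then moves directly to $5$, and bidder 1 wins at $10/3$ if bidder 2 declines that price.

If both bidders are known to be present, this mechanism is optimal and credible (Appendix A.3). But suppose that a seller with cost just above $1$ knows that bidder 2 is absent. Her reserve of $4$ earns about $\frac12(4-1)=\frac32$. If she shows bidder 1 the menu and accepts his bid, she earns about
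$$\tfrac14(3-1)+\tfrac12\left(\tfrac{10}{3}-1\right)=\tfrac53,$$
and he cannot tell that she has deviated. ∎

Our first result shows that every shortcut fails in some such way (Theorem 1). Suppose that values lie on a finite grid and that ties follow a fixed priority order. Then credibility and optimality force the winner to pay the lowest value at which he would have won. They also determine what the seller learns. While two bidders can still win, a call to either of them cannot distinguish among the values at or above his current price.

The proof has three steps. First, a seller who is alone with a bidder can invent any competition she likes, so no way of handling a bidder can earn more than the monopoly profit. Second, this bound and the bidder's incentives determine the price in every sale. This is the main step, and it must allow for the seller hiding her information and the bidder revealing his gradually. Third, once prices are determined, any early information about a contender's value would lead the seller to change his price.

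Our second result concerns the continuous values of BSY. There the English auction needs a continuous clock, and no finite substitute exists. For every $T$, no ex post individually rational auction that calls each bidder at most $T$ times is credible and optimal (Theorem 2).

The results have two implications. The English auction can be derived from the seller's incentives alone, without any appeal to dominant strategies or simplicity for bidders. And its slowness is unavoidable, since a credible optimal auction needs a call for every price increment.

### 1.1 Related Literature

The closest papers are Akbarpour and Li (2020) and BSY. We use their notion of credibility and several of their ideas. The envelope argument in the seller's cost appears in BSY's proof that losers cannot pay in a static mechanism. BSY also study a seller who misleads the last bidder after the others have declined. The conclusion that potential winners must pool is the key step in Akbarpour and Li's characterization, where it is derived from strategy-proofness. The credibility of the English auction (Proposition 1) is due to these two papers. Our main addition is to derive second prices from credibility.

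Li (2017) and Milgrom and Segal (2020) characterize clock auctions through bidders' incentives and privacy. Nakamura and Okamoto (2026) take the second-price rule as given and show that credibility conflicts with losers' privacy. Ferreira and Weinberg (2020) obtain fast credible auctions from cryptographic commitments, which our seller lacks. Uncertain participation goes back to McAfee and McMillan (1987). Zeng (2025) combines it with shill bidding and a publicly announced format, and singles out a first-price auction. Komo, Kominers, and Roughgarden (2024) use shill-proofness to single out the Dutch auction.

Our argument reduces the auction to a long unmediated conversation between two informed parties, as in Aumann and Hart (2003) and Mao, Paes Leme, and Wang (2021). Sornwanee (2026) shows, for one bidder with a uniform value and a seller with known cost, that a round of cheap talk cannot move the monopoly price. The bidder's deviation in our proof of Theorem 2 resembles the quitting rights of Compte and Jehiel (2007), though we do not assume such rights.

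Section 2 sets out the model. Sections 3 and 4 contain the two theorems. Section 5 examines the assumptions, and Section 6 concludes.

## 2 Model

A seller has one object. Each potential bidder $i\in N=\{1,\dots,n\}$ has a type $\theta_i\in\{0,\dots,K\}$ and value $v_{\theta_i}$, where $0=v_0<v_1<\dots<v_K<1$. Types are independent, and type $k$ has probability $f_k>0$. Write $\bar F_k=\sum_{j\ge k}f_j$. The virtual values $\varphi_k$ are defined by
$$\sum_{j\ge k}f_j\varphi_j=v_k\bar F_k \qquad (k=0,\dots,K),$$
and we assume that they are strictly increasing. Note that $\varphi_0<0$ and $\varphi_K=v_K$.

The seller privately knows her cost $c$ and the set $A\subseteq N$ of bidders who are present. The pair $(c,A)$ is independent of the bidders' types. Given $A$, the cost has a strictly positive density on $[0,1]$. We assume **private participation**: $\Pr(A=\{i\})>0$ for every $i$. Expectations concerning bidder $i$ are conditional on $i\in A$.

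The seller makes a sequence of **calls**. In each she sends a private message to a bidder in $A$, who replies privately. The replies available to him depend only on his own conversation so far. She finishes by telling each bidder in $A$ whether he wins, $x_i\in\{0,1\}$, and what he pays, $t_i$. A bidder observes only his **transcript**, which lists his own calls and his own outcome.

A **protocol** consists of a strategy for the seller, called the **book**, and a strategy for each bidder. Everyone may randomize privately. Until Section 4, messages, replies, and payments come from finite sets, and the number of calls is bounded.

We consider only protocols that are Bayes incentive-compatible and give every type a nonnegative expected payoff. Such a protocol is **optimal** if it maximizes $E\sum_i(t_i-cx_i)$ among them. It is **winner-paying** if losers pay zero. It is **orderly** if ties between bidders of the same type go to the lower index.

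A seller's strategy is **safe** if every bidder in $A$ always receives a transcript that he could have received under the book. That is, holding fixed his own type and random draw, some types and draws of the seller and the other bidders produce the same transcript. A protocol is **credible** if no type of the seller has a safe strategy that earns strictly more than the book.

Let $r(c)=\min\{k:\varphi_k>c\}$, with $r(c)=K+1$ if there is no such $k$. Let $e_{ji}=1$ if $j<i$, and $e_{ji}=0$ otherwise. Bidder $i$'s **threshold** is
$$z_i=\max\Big\{r(c),\ \max_{j\in A\setminus\{i\}}(\theta_j+e_{ji})\Big\}.\tag{1}$$
Under **threshold pricing** the winner $i$ pays $v_{z_i}$. This is the second-price rule with the optimal reserve, adapted to the grid.

**Lemma 1** (Myerson, 1981). *In an optimal, orderly protocol, almost surely bidder $i\in A$ wins if and only if $\theta_i\ge z_i$. Each type $k$ pays $E[v_{z_i}\mathbf 1\{z_i\le k\}]$ in expectation.*

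*Proof.* The downward incentive constraints and the lowest type's participation constraint give $E[t_i]\le E[\varphi_{\theta_i}x_i]$, with equality only if they all bind. The stated allocation with threshold pricing attains the maximal expected virtual surplus. So an optimal protocol maximizes virtual surplus almost surely, and the binding constraints give its interim payments. ∎

### 2.1 Model's Features

**Informed principal.** The book may depend on $(c,A)$ in any way. It can disclose the reserve, hide it, or release partial information over time, as in Myerson (1983). The setting of BSY has $A=N$. Like BSY and Akbarpour and Li, we use finite types to describe ascending auctions without continuous time.

**Payments and ties.** Akbarpour and Li's characterization of the ascending auction also restricts attention to winner-paying, orderly protocols. Bids may be binding, and Theorem 1 does not assume ex post individual rationality.

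### 2.2 The Standard Ascending Auction

Given lower bounds $(\ell_j)_{j\in A}$ on the types, define bidder $i$'s **current price** $a_i$ by replacing each $\theta_j$ in (1) with $\ell_j$. We will use the following fact:
$$\ell_i\le a_i\quad\Longrightarrow\quad a_j+e_{ji}\le a_i+1\ \text{ for all }j\ne i.\tag{2}$$
Indeed, $a_j$ equals $r(c)$, or $\ell_i+e_{ij}$, or $\ell_l+e_{lj}$ for a third bidder $l$. In each case (2) follows, because $e_{ij}+e_{ji}=1$ and $e_{lj}+e_{ji}\le e_{li}+1$.

The **standard ascending auction** starts with every $\ell_j=0$. The seller repeatedly picks the lowest-indexed remaining bidder with $\ell_i<a_i$. If $a_i=K+1$, she drops him. Otherwise she asks whether he will pay $v_{a_i}$. A yes sets $\ell_i=a_i$, and a no removes him. When there is nobody left to pick, a remaining bidder buys at the last price he accepted. Bidders answer truthfully.

**Proposition 1.** *The standard ascending auction is credible, optimal, orderly, and winner-paying.*

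The proof is in Appendix A.1.

## 3 The Uniqueness Theorem

We first say what it means for an arbitrary protocol to be ascending. A **history** records $A$, $r(c)$, the contingent plan that the seller's type and random draw select, and all calls so far. There are finitely many histories, and we consider those with positive probability. Given a history, the bidders' types are independent. Let $\ell_j$ be the lowest type of $j$ that remains possible, and define current prices from these bounds. Bidder $i$ is **active** if some type $\theta_i\ge a_i$ remains possible. By Lemma 1, the active bidders are those who can still win.

A protocol is **ascending** if it satisfies two conditions:

1. While at least two bidders are active, all types $\theta_i\ge a_i$ of each active bidder $i$ remain possible. If he is called, these types all have the same distribution of replies.
2. At the first history at which $i$ is the only active bidder, the terms are settled. He wins if and only if $\theta_i\ge a_i$, and he then pays $v_{a_i}$.

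What remains free is the order of calls, what losers disclose, and what is said after the terms are settled.

A protocol is **strategy-proof** if, after deleting replies that are never used, each bidder's strategy is almost surely a best response even given the others' types and random draws.

**Theorem 1.** *Every credible, optimal, orderly, winner-paying protocol*

*(i) uses threshold pricing almost surely,*

*(ii) is strategy-proof, and*

*(iii) is ascending.*

*Moreover, a sale at price $v_z$ takes at least $z-r(c)$ calls.*

Fix such a protocol for the rest of this section. Sections 3.1 and 3.2 study the conversation with a single bidder $i$, whose subscript we drop. Section 3.3 returns to the whole auction.

### 3.1 The Seller's Problem with One Bidder

Fix the seller's type, the other bidders' types, and all their random draws. The book then treats $i$ according to a deterministic **script**, which maps his replies so far to the next message or to his outcome. From his point of view, the seller draws a random script. He independently draws a type and a pure contingent **plan**. There are finitely many scripts and plans, and we discard the scripts and type–plan pairs that have probability zero. By Lemma 1, each script has a threshold $z$ and sells exactly to the types $\theta\ge z$. If $z\le K$, then $\varphi_z\in(0,1)$.

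A **node** $h$ is a partial transcript with positive probability. A script is *consistent* with $h$ if it sends the messages in $h$ when given the replies in $h$. Consistency of a plan is defined in the same way. Node $h$ is reached exactly when both are consistent with it. So the script and the type–plan pair remain independent given $h$, and each party's move changes only the posterior about that party.

Let $R_h(\sigma)$ and $S_h(\sigma)$ be the expected payment and the probability of sale under script $\sigma$, given $h$. Let $\pi(s)=\sum_kf_k(\varphi_k-s)^+$ be the monopoly profit at cost $s$.

**Lemma 2.**

*(a) Suppose the seller is alone with $i$. Any safe strategy with expected revenue $R$ and sale probability $S$ satisfies $R-sS\le\pi(s)$ for all $s\in[0,1]$.*

*(b) A script with threshold $k\le K$ has expected revenue $v_k\bar F_k$.*

*(c) Let $\sigma$ and $\sigma'$ be consistent with $h$, and let $\sigma$ have threshold $k\le K$. Then*
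$$R_h(\sigma)-sS_h(\sigma)\ \ge\ R_h(\sigma')-sS_h(\sigma')\quad\text{for all } s\in[\varphi_{k-1},\varphi_k]\cap[0,1].$$

*Proof.* (a) The set of safe strategies of a seller with $A=\{i\}$ does not depend on her cost. Let $W(s)$ be the supremum of $R-sS$ over this set. It is convex and Lipschitz. By credibility, the book attains $W(c)$ at every cost $c$. For almost every $c$ the book sells with probability $\bar F_{r(c)}$, so the envelope theorem gives $W'(c)=-\bar F_{r(c)}=\pi'(c)$. For almost every $c>v_K$ there is no sale and hence no payment, so $W(c)=0=\pi(c)$. Thus $W=\pi$.

(b) Every script is safe for a seller who is alone with $i$. Part (a) at $s=\varphi_k$ shows that a script with threshold $k$ has revenue at most $\pi(\varphi_k)+\varphi_k\bar F_k=v_k\bar F_k$. A script that never sells has revenue zero. By Lemma 1, these bounds hold with equality on average over scripts. So they hold with equality for each script.

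(c) By (b), $\sigma$ attains $\pi(s)$ at every such $s$. Consider following $\sigma$ but switching to $\sigma'$ if $h$ is reached. This is safe, because every resulting transcript is one that $\sigma$ or $\sigma'$ would produce. By (a), the switch cannot be profitable at cost $s$. ∎

**Remark 1.** Private participation is used only in part (a). The rare seller who is alone nevertheless disciplines every script, including those used when competition is strong, because she can imitate any of them.

### 3.2 Credibility Determines Prices

We now know the expected payment of each type and the expected revenue of each script. Many payment rules share these two sets of averages. The next lemma shows that only one can arise from a conversation.

**Lemma 3.** *Whenever a script with threshold $k$ sells, the price is $v_k$.*

The idea is to work upward from the lowest threshold. A seller who will sell to every remaining type can collect at least as much from the average type as from the lowest one. At the start these two amounts are equal, so there is no room for them ever to differ.

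*Proof.* We use induction on $k$. Suppose that the claim holds for all thresholds below $k$, and that some script has threshold $k\le K$.

**Step 1: Definitions.** Consider a node $h$ at which some type $\theta\ge k$ is possible, and let $m(h)$ be the lowest such type. Call a script *low* at $h$ if it is consistent with $h$ and its threshold satisfies $k\le z\le m(h)$. Call $h$ *live* if it has a low script.

At a live node, all low scripts sell to the same types, namely all remaining types $\theta\ge k$. By Lemma 2(c), applied in both directions, they earn the same revenue. Hence
$$\rho(h)=E[t\mid h,\ \sigma,\ \theta\ge k]$$
is the same for every low script $\sigma$. Also define
$$w(h)=E[t\mid h,\ \sigma\text{ is low at }h,\ \theta=m(h)].$$

If the seller moves at a live node $h$, then $m$ is unchanged. Every live child $h'$ has $\rho(h')=\rho(h)$, and $w(h)$ is an average of $w(h')$ over the live children.

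If the bidder moves at a live node $h$, then every child $h'$ containing a type $\theta\ge k$ is live, and $m(h')\ge m(h)$. Scripts that are low at $h$ are low at $h'$, so $\rho(h)$ is an average of $\rho(h')$ over the live children. Also, $w(h)$ is an average of $w(h')$ over the children containing type $m(h)$. All these averages have strictly positive weights.

**Step 2: The bidder's incentives.** If the bidder moves at a live node $h$, then every live child satisfies
$$w(h')\ge\min\{w(h),\,v_{m(h)}\}.\tag{3}$$
To see this, write $m=m(h)$ and $m'=m(h')$. Let $q=\Pr(k\le z\le m\mid h)$ and $q'=\Pr(k\le z\le m'\mid h)$, so that $q'\ge q>0$.

At $h$, type $m$ can switch to a plan drawn from those that type $m'$ uses at $h'$. Against a script with $z<k$ nothing changes: by the induction hypothesis, both types win and pay $v_z$. Against the other scripts, losing costs nothing. Incentive compatibility therefore gives
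$$q\,(v_m-w(h))\ \ge\ q'\,(v_m-w(h')).$$
If $w(h')<v_m$, the right side is at least $q\,(v_m-w(h'))$, so $w(h')\ge w(h)$. This proves (3).

**Step 3: A comparison.** We claim that, for every live $h$ and every number $p\le v_{m(h)}$,
$$w(h)\ge p\ \Rightarrow\ \rho(h)\ge p,\qquad\text{and}\qquad w(h)>p\ \Rightarrow\ \rho(h)>p.\tag{4}$$
We argue backward through the tree. At a live terminal node, $\rho$ and $w$ both equal the price.

If the seller moves at $h$, some live child has $w(h')\ge w(h)$. That child has the same $\rho$ and $m$ as $h$, so (4) passes from it to $h$.

If the bidder moves at $h$ and $w(h)\ge p$, then (3) gives $w(h')\ge p$ for every live child. Hence $\rho(h')\ge p$ for each of them, and $\rho(h)\ge p$. If $w(h)>p$, some child also has $w(h')>p$. That child has $\rho(h')>p$, so $\rho(h)>p$.

**Step 4: Equality throughout.** The root is live, with $m=k$. There $\rho=v_k$ by Lemma 2(b). Also $w=v_k$, by Lemma 1 for type $k$ and the induction hypothesis. We show that the property $\rho=w=v_k$ passes from a live node to its live children.

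After a seller's move, each live child has $\rho(h')=v_k$. Then (4) with $p=v_k$ gives $w(h')\le v_k$. These numbers average to $v_k$, so all equal $v_k$.

After a bidder's move, (3) gives $w(h')\ge v_k$, and (4) gives $\rho(h')\ge v_k$. The numbers $\rho(h')$ average to $v_k$, so all equal $v_k$. The strict part of (4) then gives $w(h')=v_k$.

Finally, if a script with threshold $k$ makes a sale, every node along the way is live. So the price is $v_k$. ∎

### 3.3 Proof of the Uniqueness Theorem

Part (i) is Lemma 3.

For part (ii), fix a script with threshold $z$. A bidder who never uses a deleted reply reaches a terminal node consistent with that script. There he either loses and pays nothing, or wins and pays $v_z$. His prescribed strategy gives him the better of these outcomes.

For part (iii), call bidder $i$ *flat* at history $H$ if $\Pr(\theta_i=k\mid H)/f_k$ is the same for all $k\ge a_i$. Every bidder is flat at the start. An active flat bidder has $\ell_i\le a_i$.

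**Step 1: Active bidders stay flat.** Suppose that at least two bidders are active at $H$, that all active bidders are flat, and that the seller calls $i$. Current prices can only rise, and the posteriors about the other bidders do not change. So the others stay flat or inactive. If $i$ is inactive, he stays inactive.

Suppose then that $i$ is active, and let $j$ be another active bidder. If all of $i$'s rivals have their lowest possible types, then $z_i=a_i$. Now let $\theta_j$ range over $a_j,\dots,K$, keeping the other rivals at their lowest types. Then $z_i=\max\{a_i,\theta_j+e_{ji}\}$. By (2), every threshold in $\{a_i,\dots,K\}$ thus has positive probability given $H$.

Let $h$ be $i$'s transcript after his reply, and let $G_k=\Pr(\theta_i\ge k\mid h)$. For each $k\in\{a_i,\dots,K\}$, some script with threshold $k$ is consistent with $h$. By Lemma 3 it has $R_h=v_kG_k$ and $S_h=G_k$. For $a_i\le k<K$, apply Lemma 2(c) in both directions to thresholds $k$ and $k+1$, at $s=\varphi_k$. This gives
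$$(v_k-\varphi_k)\,G_k=(v_{k+1}-\varphi_k)\,G_{k+1}.$$
The prior probabilities $\bar F_k$ satisfy the same equations, and $v_{k+1}>\varphi_k$. So $G_k$ is proportional to $\bar F_k$ for $k\ge a_i$, possibly with factor zero. Hence $i$ is flat after every reply. By Bayes' rule, all types $\theta_i\ge a_i$ send each reply with the same probability. This proves condition 1.

**Step 2: The last active bidder.** Consider the first history at which $i$ is the only active bidder. He is flat by Step 1, so $\ell_i\le a_i$. Every rival has $\theta_j\le a_j-1$, so (2) gives $\theta_j+e_{ji}\le a_i$. Thus $z_i=a_i$ for sure, and condition 2 follows from Lemmas 1 and 3.

**Step 3: The number of calls.** Let $L=\max\{r(c)-1,\max_j\ell_j\}$. It starts at $r(c)-1$, and every current price is at most $L+1$. While two bidders are active, a bidder who is called ends the call either inactive or flat, and in both cases $\ell_i\le a_i$. So each such call raises $L$ by at most one. If the terms are settled after $d$ calls, the winner's threshold is therefore at most $r(c)+d$. ∎

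## 4 The Impossibility Theorem

We now let values be independent with a common continuous, strictly positive density $f$ on $[0,1]$. Write $\bar F=1-F$, and assume that $\varphi(\theta)=\theta-\bar F(\theta)/f(\theta)$ is strictly increasing. The seller's type is as before, and at least two bidders are present with positive probability.

Messages, replies, and random draws may now lie in arbitrary standard Borel spaces, so a single reply can reveal a value exactly. Strategies are measurable, and payments lie in $[0,1]$. A protocol is **ex post individually rational** if $t_i\le\theta_ix_i$ almost surely.

**Theorem 2.** *For every $T$, no protocol that calls each bidder at most $T$ times is credible, optimal, and ex post individually rational.*

The impossibility theorem of BSY covers one call per bidder, with a known set of bidders and with losers allowed to pay. Theorem 2 strengthens those assumptions and covers any number of calls.

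The proof is in Appendix A.2. The upward induction of Lemma 3 is unavailable, because there is no next threshold. We replace it with one inequality for each number $y$. A bidder with value $y$ can secure, in expectation, the surplus that he would get from the sales that higher types make against thresholds below $y$. The analogues of Lemmas 1 and 2 show that this amount is exactly his equilibrium payoff. The absence of slack forces each script to earn posted-price revenue. As in Section 3.3, no call can then reveal anything about values above the reserve, so the seller never finds the highest bidder.

## 5 Discussion

### 5.1 Known Participation

Example 1 shows that Theorem 1 fails when $A=N$ is commonly known. But any other credible format relies on the seller's ignorance about her bidders.

**Proposition 2.** *Suppose $A=N$. The conclusions of Theorem 1 hold for every credible, optimal, orderly, winner-paying protocol that remains credible when the seller learns in advance that all bidders but one have the lowest type.*

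*Proof.* Only Lemma 2(a) needs a new argument. Suppose the seller knows that $\theta_j=0$ for all $j\ne i$. She can handle each such $j$ with any script, since he will lose and pay nothing. She can therefore treat $i$ as a seller alone with him would. Following the book, she sells to $i$ if and only if $\theta_i\ge r(c)$, for almost every $c$. The envelope argument applies unchanged. ∎

### 5.2 Known Costs and Subsidies

The private cost is also needed. Suppose that the cost is public, values are continuous, and participation is symmetric. A first-price auction that conceals the number of bidders is then optimal (McAfee and McMillan, 1987). It is credible because nothing the seller can safely say affects the bids, and she prefers the highest one.

Some restriction on payments is needed as well.

**Proposition 3.** *If payments may be negative, there is a credible, optimal protocol with one call per bidder.*

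*Proof.* Let $Q_i(k)$ and $P_i(k)$ be type $k$'s winning probability and expected payment under threshold pricing. Each bidder in $A$ reports his type, and the seller allocates optimally. A bidder who reports $k$ pays
$$\varphi_kx_i+\big(P_i(k)-\varphi_kQ_i(k)\big).$$
Interim payments equal $P_i$, so the protocol is incentive-compatible and optimal. Every safe strategy must call each bidder in $A$ and charge him by this formula. The seller's profit is therefore $\sum_i(\varphi_{\theta_i}-c)x_i$ plus terms that she cannot affect. The book maximizes it at every profile. ∎

This is the expected-externality idea of d'Aspremont and Gérard-Varet (1979), applied to virtual values. It works equally with continuous values and $A=N$. So the impossibility theorem of BSY depends on their assumption that the seller never pays a bidder.

### 5.3 Beyond a Single Object

Lemmas 2 and 3 concern one bidder at a time, so they apply more widely. Let each bidder have his own finite distribution satisfying the assumptions of Section 2. Let the seller privately know $A$ and a nondecreasing cost $C(X)\in[0,\infty]$ of serving each set $X\subseteq A$, with $C(\varnothing)=0$. This covers multiple units and all downward-closed feasibility constraints. Assume that each event $A=\{i\}$ has positive probability, and that on this event $C(\{i\})$ is distributed on $[0,1]$ with a strictly positive density.

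**Proposition 4.** *In this environment, every credible, optimal, winner-paying protocol that breaks ties between sets by a fixed order uses threshold pricing and is strategy-proof.*

*Proof.* An optimal protocol maximizes virtual surplus. Given the seller's type and the other bidders' types, it therefore serves $i$ exactly when his type reaches some threshold $z$. Since costs are nondecreasing, $\varphi_z\in[0,1)$ whenever he can be served. Interim payments are as in Lemma 1. The proofs of Lemmas 2 and 3 and of Theorem 1(ii) use nothing else about the allocation. ∎

## 6 Conclusion

When the seller privately knows her cost and who is bidding, credibility and optimality leave one way to sell without charging losers. She must raise the price step by step and charge the second price. Two questions remain open. We do not know how quickly the best credible profit approaches the optimum as more calls are allowed. Nor do we know whether Theorem 2 holds for winner-paying protocols that violate ex post individual rationality.

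## Appendix A: Omitted Proofs

### A.1 Proof of Proposition 1

Throughout the auction $\ell_i\le a_i\le z_i$, so a bidder with $\theta_i\ge z_i$ is never removed. At the end, a remaining bidder $i$ has $\ell_i=a_i$. Two bidders cannot both satisfy this equation, because $e_{ij}+e_{ji}=1$. Every removed bidder has $\theta_j\le a_j-1$, so (2) gives $z_i=a_i$. The auction thus implements the optimal orderly allocation with threshold pricing. A bidder who deviates gets the outcome of some type, so truthful answers are optimal.

Now take any safe strategy, and fix the seller's random draw and the types of $i$'s rivals. Bidder $i$ loses as soon as he says no. If he keeps saying yes, he faces a fixed increasing sequence of prices, and he can win only at the last of them. So either he never wins, or he wins exactly when $\theta_i\ge k$, for some $k$, and pays $v_k$. In both cases $E[t_i]=E[\varphi_{\theta_i}x_i]$. The seller's expected profit therefore equals the expected virtual surplus, which the book maximizes. ∎

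### A.2 Proof of Theorem 2

Suppose that such a protocol exists. Let $r=\varphi^{-1}(c)$. Fix bidder $i$, drop his subscript, and let $z$ be the largest of $r$ and his present rivals' values. By Myerson (1981), optimality implies that $x=\mathbf 1\{z\le\theta\}$ almost surely and that type $y$ has payoff $u(y)=E(y-z)^+$.

Let $\beta$ consist of $i$'s type and random draw. Let $\eta$ consist of all other types and draws, so that $\eta$ determines a script. Append empty moves so that every conversation has the same number of moves, with seller and bidder alternating. Let $h_d$ be the transcript after $d$ moves.

Each move depends only on the transcript and on the mover's own variable. Hence, given $h_d=h$, the variables $\eta$ and $\beta$ are independent, with regular conditional laws $\nu_h$ and $\mu_h$. A seller's move changes only $\nu$, and a bidder's move changes only $\mu$. Let $\ell(h)$ be the minimum of the support of $\theta$ under $\mu_h$. It is almost surely nondecreasing along the conversation.

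Write $R_h(\eta)=E[t\mid\eta,h]$ and $S_h(\eta)=E[x\mid\eta,h]=\mu_h(\theta\ge z)$. Statements about transcripts hold almost surely.

**Step 1: The seller's incentives.** The proof of Lemma 2(a) applies with $\pi(s)=E(\varphi(\theta)-s)^+$. The boundary condition $W(1)=0$ holds because $|W(c)|\le\bar F(\varphi^{-1}(c))$ for almost every $c$. As in Lemma 2(b), almost every script then has revenue $E[t\mid\eta]=z\bar F(z)$ and attains $\pi(\varphi(z))$.

Let $V(h,s)$ be the essential supremum of $R_h-sS_h$ under $\nu_h$. We claim that
$$R_h(\eta)-sS_h(\eta)\le V(h,s)\ \text{ for all }s,\quad\text{with equality at }s=\varphi(z).\tag{5}$$
The inequality holds for rational $s$ by definition, and for all $s$ by continuity. For the equality, consider a seller who is alone with $i$ and has cost $\varphi(z)$. She follows $\eta$ for $d$ moves and draws $\eta'$ from $\nu_{h_d}$. She switches to $\eta'$ if it is consistent with $h_d$ and gives a strictly higher continuation profit. This is safe, and it cannot earn more than $\pi(\varphi(z))$. So the switch occurs with probability zero, which proves (5).

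On the set $\{z\le\ell(h)\}$ we have $S_h=1$. By (5), $R_h$ is $\nu_h$-almost surely constant there. Call this constant $\rho(h)$, and set $\rho(h)=0$ if the set is null.

**Step 2: The bidder's incentives.** Define $U(h,y)$ by backward recursion. At a terminal transcript, $U(h,y)=yx-t$. Before a seller's move, it is the conditional expectation of $U(h',y)$ over the next transcript $h'$. Before a bidder's move, it is the conditional essential supremum of $U(h',y)$. The function $U$ is measurable and is 1-Lipschitz in $y$.

Type $y$ can draw each reply from its equilibrium distribution given $h$, conditioned on $U(h',y)>U(h,y)-\varepsilon$. The resulting law of transcripts is absolutely continuous with respect to the equilibrium law, and he loses at most $\varepsilon$ per move relative to $U(\varnothing,y)$. Incentive compatibility therefore gives $U(\varnothing,y)\le u(y)$.

Given $\beta$, the process $U(h_d,y)$ is a supermartingale for all $y$. Hence
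$$U(h_d,y)\ge E[yx-t\mid\beta,h_d]\quad\text{for all }y.$$
At $y=\theta$ the difference between the two sides is a nonnegative supermartingale. Its initial mean is $E[U(\varnothing,\theta)-u(\theta)]\le0$, so it vanishes.

It follows that, for $\mu_h$-almost every $\theta$, we have $U(h,y)\ge U(h,\theta)+(y-\theta)\,\nu_h(z\le\theta)$ for all $y$. Ex post individual rationality also gives $U(h,\theta)\ge0$. Letting $\theta$ tend to $\ell=\ell(h)$ yields
$$U(h,\ell)\ge0,\qquad U(h,y)\ge U(h,\ell)+(y-\ell)\,\nu_h(z\le\ell)\ \text{ for all }y.\tag{6}$$

**Step 3: An inequality for each $y$.** Let $\tau_y$ be the first $d$ with $\ell(h_d)>y$, or $\infty$ if there is none. Define
$$\delta(h,y)=\mu_h(\theta\ge y)\,U(h,y)-E\big[(y-t)\,\mathbf 1\{z\le y\le\theta\}\mid h\big].$$
We show by backward induction that, for almost every $h$ and all $y\ge\ell(h)$,
$$\delta(h,y)\ \ge\ E\big[\mathbf 1\{\tau_y<\infty,\ z\le y\}\,(\rho(h_{\tau_y})-y)^+\mid h\big]\ \ge\ 0.\tag{7}$$

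At a terminal transcript without a sale, $t=0$ and the event $\{z\le y\le\theta\}$ is null. At a terminal transcript with a sale, independence gives $z\le\ell(h)\le y$. In both cases the two sides of (7) are zero. Before a seller's move, $\mu$ and $\ell$ do not change, and both sides are averages over $h'$.

Before a bidder's move, $\delta(h,y)$ is the average over $h'$ of
$$\mu_{h'}(\theta\ge y)\,U(h,y)-E\big[(y-t)\,\mathbf 1\{z\le y\le\theta\}\mid h'\big].\tag{8}$$
If $\ell(h')\le y$, then (8) is at least $\delta(h',y)$, and the induction hypothesis applies.

Suppose instead that $\ell'=\ell(h')>y$. Put $q=\nu_h(z\le y)$, $q'=\nu_h(z\le\ell')$, and $\rho'=\rho(h')$. Then (8) equals $U(h,y)-q(y-\rho')$. We need it to be at least $q(\rho'-y)^+$, which is equivalent to
$$U(h,y)\ge q\,(y-\rho')^+.$$
By (6), $U(h,y)\ge0$, so we may assume $\rho'<y$. The induction hypothesis $\delta(h',\ell')\ge0$ says that $U(h',\ell')\ge q'(\ell'-\rho')$. Applying (6) at $h'$ gives
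$$U(h,y)\ge U(h',y)\ge q'(\ell'-\rho')+q'(y-\ell')=q'(y-\rho')\ge q(y-\rho').$$
This proves (7).

**Step 4: Scripts earn posted-price revenue.** Since $t=0$ unless $z\le\theta$,
$$E[t\,\mathbf 1\{z\le y\le\theta\}]=E[t\,\mathbf 1\{z\le y\}]-E[t\,\mathbf 1\{\theta<y\}].$$
Both terms on the right are the same as under the payment rule $t=zx$. For the first this follows from Step 1, and for the second from the formula for $u$. Hence $E[(y-t)\mathbf 1\{z\le y\le\theta\}]=\bar F(y)u(y)$, and so $\delta(\varnothing,y)\le0$. By (7), almost surely, for all rational $y\in(0,1)$,
$$z\le y\ \text{ and }\ \tau_y<\infty\quad\Longrightarrow\quad\rho(h_{\tau_y})\le y.$$

Fix $d\ge1$ and a rational $y$, and condition on $(\eta,h_d)$ with $z\le y$ and $\ell(h_{d-1})\le y$. Then $\tau_y\ge d$. If $\tau_y$ is finite, then from that point a sale is certain, and its expected price is $\rho(h_{\tau_y})\le y$. If $\tau_y=\infty$, the final transcript has $\ell\le y$, and ex post individual rationality caps any price at $y$. Therefore $R_{h_d}(\eta)\le yS_{h_d}(\eta)$. Letting $y$ decrease to $z$ gives
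$$R_{h_d}(\eta)-zS_{h_d}(\eta)\le0\quad\text{whenever }\ell(h_{d-1})\le z.$$

Given $\eta$, the left side is a martingale that starts at zero. Stop it at the first $d$ with $\ell(h_d)>z$. The stopped martingale is nonpositive, so it is identically zero. Thus
$$R_{h_d}(\eta)=z\,\mu_{h_d}(\theta\ge z)\quad\text{whenever }\ell(h_{d-1})\le z.\tag{9}$$

**Step 5: The seller learns nothing above the reserve.** Let a history $H$ consist of the seller's type, her random draw, and all calls so far. Given $H$, the bidders' types are independent, and each has its law given that bidder's own transcript.

Let $\mathcal E$ be the event that $|A|\ge2$ and $\theta_j>r$ for all $j\in A$. It has positive probability. We claim that, almost surely on $\mathcal E$, at every history and for each $j\in A$ there is $\lambda_j>0$ with
$$\Pr(\theta_j\ge y\mid H)=\lambda_j\bar F(y)\quad\text{for all }y\in(r,1).\tag{10}$$

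This holds at the start. Suppose that it holds at $H$, and that the seller calls $i$. Before the call his transcript has $\ell\le r$. Let $h$ be his transcript after the reply, and put $G(y)=\mu_h(\theta\ge y)$. By (10) for his rivals, his threshold $z$ has a strictly positive conditional density on $(r,1)$.

Statements (5) and (9) hold almost surely, so they also hold almost surely conditional on almost every history. Hence, for all $y$ and $y'$ in a subset of $(r,1)$ of full Lebesgue measure,
$$(y'-\varphi(y))\,G(y')\le V(h,\varphi(y))=(y-\varphi(y))\,G(y).$$
Write $\gamma(y)=y-\varphi(y)=\bar F(y)/f(y)$, which is continuous and positive on $(r,1)$. Using the last inequality in both directions, for $y<y'$, gives
$$\frac{G(y')}{\gamma(y)}\ \le\ \frac{G(y)-G(y')}{y'-y}\ \le\ \frac{G(y)}{\gamma(y')}.$$
Since $G$ is monotone, it is locally Lipschitz on $(r,1)$ and satisfies $G'=-G/\gamma$ almost everywhere. The function $\bar F$ solves the same equation, so $G=\lambda\bar F$ for some $\lambda\ge0$. Almost surely $\lambda>0$ on the event $\theta_i>r$. The posteriors about the other bidders are unchanged, so (10) continues to hold.

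There are at most $nT$ calls. So with positive probability, (10) holds at the final history with at least two bidders present. Given such a history, each present bidder has the highest value with positive probability, and that value exceeds $r$. But the history determines the allocation. The allocation is therefore suboptimal with positive probability, a contradiction. ∎

### A.3 Verification of Example 1

The virtual values are $-9,1,3,5$. Sellers with cost above $1$ run the standard ascending auction. After a jump to $10/3$, bidder 2 is asked whether he will pay $5$. If he says yes, bidder 1 is asked the same question. Bidder 1 then wins at $5$ if he agrees, and bidder 2 wins at $5$ otherwise.

Facing the menu, bidder 1 stays out with value $0$, bids $3$ with value $3$, and jumps otherwise. With value $3$, he earns $0$ from bidding $3$ and less from jumping. With value $4$, he earns $1/2$ from either bid. With value $5$, he earns $5/4$ from jumping and $1$ from bidding $3$. All other decisions are responses to ascending or single prices. So the protocol is incentive-compatible. Its allocation and interim payoffs agree with threshold pricing at each reserve. A seller with cost $s$ therefore earns the optimal profit
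$$\Pi(s)=\tfrac1{16}\big[7(5-s)^++5(3-s)^++3(1-s)^+\big].$$

A safe deviation that never shows the menu earns at most $\Pi(s)$, by the argument in Appendix A.1. To bound the others, note that bidder 2 is called at most once. He is asked a price $q\in\{3,4,5\}$, which he accepts with probability $p_q=\frac34,\frac12,\frac14$, respectively. An accepted price of $3$ or $4$ must be honored. For $s\le3$ define
$$J(s)=\max\Big\{\tfrac{10}3-s,\ \tfrac{5-s}2\Big\},\qquad B(s)=\max\Big\{\pi(s),\ \tfrac{3-s}4+\tfrac{J(s)}2\Big\}.$$
Here $J(s)$ is the most the seller can get from bidder 1 alone after a jump, and $B(s)$ is the most she can get from him alone at the start. The monopoly profits are $\pi(0)=\frac94$, $\pi(1)=\frac32$, and $\pi(3)=\frac12$.

If she calls bidder 2 first, she earns at most
$$D_1(s)=\max_q\big\{p_q(q-s)+(1-p_q)B(s)\big\}.$$
If she shows bidder 1 the menu first, she earns at most
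$$D_2(s)=\frac{\pi(s)}4+\frac{3-s+\pi(3)}4+\frac12\max\Big\{\max_q\big[p_q(q-s)+(1-p_q)J(s)\big],\ \frac{5-s+\pi(s)}2\Big\}.$$
The three terms correspond to his three replies. Evaluating these bounds gives:

| $s$ | $\Pi(s)$ | $D_1(s)$ | $D_2(s)$ |
|---|---|---|---|
| $0$ | $53/16$ | $77/24$ | $53/16$ |
| $1$ | $19/8$ | $7/3$ | $19/8$ |
| $3$ | $7/8$ | $7/8$ | $7/8$ |

No deviation earns a positive profit when $s\ge5$. The profit from any fixed deviation is affine in $s$, and $\Pi$ is affine between the points $0,1,3,5$. So no deviation is profitable at any cost. ∎
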